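\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\tO}{\widetilde\Omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Garnett's theorem]{A short proof of Garnett's theorem on Carleson measure estimates and $\ve$-approximation without Ahlfors regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\R^{d+1}$, $d\geq1$, be a corkscrew domain satisfying the capacity density condition. Garnett proved that each of the properties

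(a) bounded harmonic functions on $\Omega$ satisfy a Carleson measure estimate,

(b) bounded harmonic functions on $\Omega$ are $\ve$-approximable,

\noindent is equivalent to the existence of a domain $\tO\subset\Omega$ whose boundary is uniformly rectifiable and contains $\pO$, and also to a packing condition for harmonic measure. We give a proof without Christ--David cubes, corona decompositions or singular integrals. A greedy choice of poles gives one Green potential that grows at least linearly near every boundary point in a given ball. The divergence theorem then shows that in most balls $\pO$ is close to one or two hyperplanes. The domain $\tO$ is obtained by deleting balls from $\Omega$, and its harmonic measure is never used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subsetneq\R^{d+1}$, $d\geq1$, be open and write $\delta(y)=\dist(y,\pO)$. We study two properties of the harmonic functions $u$ on $\Omega$ with $|u|\leq1$. As in [GMT] and [Ga2], the constants do not depend on $u$.

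\begin{itemize}
\item[(a)] \emph{The Carleson measure estimate.} For every such $u$, every $x\in\pO$ and every $r>0$,
\begin{equation}\label{cme}
\int_{B(x,r)\cap\Omega}|\nabla u(y)|^2\,\delta(y)\,dy\leq Cr^d.
\end{equation}
\item[(b)] \emph{$\ve$-approximation.} For every such $u$ and every $0<\ve<1$ there is $g\in W^{1,1}_{\rm loc}(\Omega)$ with
\begin{equation}\label{app1}
\|u-g\|_{L^\infty(\Omega)}<\ve
\end{equation}
and, for every $x\in\pO$ and every $r>0$,
\begin{equation}\label{app2}
\int_{B(x,r)\cap\Omega}|\nabla g(y)|\,dy\leq C_\ve r^d.
\end{equation}
\end{itemize}

In a half space (a) is due to C.~Fefferman [FS]. Property (b) goes back to Varopoulos [Va] and Garnett [Ga1], and in Lipschitz domains to Dahlberg [Da]. For rougher sets we need some definitions. A closed set $\Sigma\subset\R^{d+1}$ is \emph{Ahlfors regular} if $\HH^d(\Sigma\cap B(x,r))\sim r^d$ for $x\in\Sigma$ and $0<r<\diam\Sigma$. It is \emph{uniformly rectifiable} if, in addition, each such $\Sigma\cap B(x,r)$ has a subset of measure at least $cr^d$ lying in a $C$-Lipschitz image of a ball of radius $r$ in $\R^d$. Put $D=\diam\pO$. We say $\Omega$ satisfies the \emph{corkscrew condition} if for all $x\in\pO$ and $0<r<D$ there is a ball
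\begin{equation}\label{cork}
B(p,\alpha r)\subset\Omega\cap B(x,r),
\end{equation}
and the \emph{capacity density condition} if $D>0$ and, for the same $x$ and $r$,
\begin{equation}\label{cdc}
{\rm Cap}(B(x,r)\setminus\Omega)\geq
\begin{cases}\beta r,& d=1,\\ \beta r^{d-1},& d\geq2.\end{cases}
\end{equation}
Here $\alpha,\beta>0$ are fixed, and the capacity is logarithmic for $d=1$ and Newtonian for $d\geq2$. In [Ga2] these two conditions are imposed for $r<\diam\Omega$. Our versions are slightly weaker, since they allow $\Omega$ to be the complement of a compact set.

For a corkscrew domain with Ahlfors regular boundary, each of (a) and (b) is equivalent to the uniform rectifiability of $\pO$. Hofmann, Martell and Mayboroda [HMM] proved that uniform rectifiability is sufficient, and Garnett, Mourgoglou and Tolsa [GMT] that it is necessary. Garnett then removed the regularity hypothesis. Our purpose is to give a simpler proof of his theorem.

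\begin{theorem}[Garnett {[Ga2]}]\label{main}
Let $\Omega\subset\R^{d+1}$, $d\geq1$, be a domain.

\noindent{\bf A.} Properties {\rm(a)} and {\rm(b)} hold for $\Omega$ if there is a domain $\tO$ with uniformly rectifiable boundary such that
\begin{equation}\label{sub}
\tO\subset\Omega\quad\text{and}\quad\pO\subset\partial\tO.
\end{equation}

\noindent{\bf B.} Such a domain $\tO$ exists if $\Omega$ satisfies \eqref{cork}, \eqref{cdc}, and one of {\rm(a)} and {\rm(b)}.
\end{theorem}

The same argument gives Garnett's characterization by harmonic measure. Let $\omega_p$ be harmonic measure for $\Omega$ with pole $p$. For $0<\ve<1$ consider the following condition.

\begin{itemize}
\item[$({\rm P}_\ve)$] There is $C$ such that whenever $x\in\pO$, $p_j\in\Omega\cap B(x,R)$, and $E_j\subset\pO$ are pairwise disjoint Borel sets with $\omega_{p_j}(E_j)\geq1-\ve$, we have
\begin{equation}\label{pack}
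\sum_j\delta(p_j)^d\leq CR^d.
\end{equation}
\end{itemize}

\begin{theorem}[Garnett {[Ga2]}]\label{second}
Let $\Omega$ be a domain satisfying \eqref{cork} and \eqref{cdc}.

\noindent{\bf A.} There is $\ve_0=\ve_0(d,\beta)>0$ such that each of {\rm(a)} and {\rm(b)} implies $({\rm P}_\ve)$ for all $0<\ve<\ve_0$.

\noindent{\bf B.} If $({\rm P}_\ve)$ holds for one $\ve\in(0,1)$, then {\rm(a)} and {\rm(b)} hold.
\end{theorem}

The hard step is to pass from $({\rm P}_\ve)$ to $\tO$. In [Ga2] one first builds Christ--David cubes with small boundaries on the irregular set $\pO$. One then makes corona decompositions for $\Omega$, for a decreasing sequence of subdomains, and for their limit $\tO$, comparing the harmonic measures of all these domains. Finally one applies [GMT, Proposition 5.1], which rests on $Tb$ theorems and on the Riesz transform theorem of [NToV].

None of these steps is used here. Given a ball of radius $R$ centered on $\pO$, we choose poles $p$ greedily, with $\sum\delta(p)^d\leq CR^d$, so that the Green potential $W=\sum\delta(p)^dG(p,\cdot)$ grows at least linearly near \emph{every} boundary point of the ball, down to a prescribed scale. There are then no low density cubes to stop at. Outside a family of exceptional balls $|\nabla W|$ is bounded, and the divergence theorem bounds $\int W|\nabla^2W|^2$. So at most places and scales $W$ is nearly affine where it is positive, and $\pO$ is close to one or two hyperplanes. The rest is geometry: we add spheres to $\pO$ until it becomes Ahlfors regular, and the spheres are too few to spoil the flatness. The corona characterization [Ga2, Theorem 1.4], through which the original proof passes, is not needed and is not reproved.

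Apart from classical potential theory we quote two theorems. The first is used only to prove Part A of Theorem~\ref{main}, as it is in [Ga2].

\begin{theorem}[{[HMM]}]\label{hmm}
If $\Sigma\subset\R^{d+1}$, $d\geq2$, is uniformly rectifiable, then {\rm(a)} and {\rm(b)} hold for the open set $\R^{d+1}\setminus\Sigma$.
\end{theorem}

The second is the David--Semmes criterion of bilateral approximation by unions of planes. Say that a closed set $F$ is \emph{$\eta$-flat} in a ball $B$ of radius $r$ if there is a union $\Pi$ of hyperplanes such that
\[
\dist(y,\Pi)\leq\eta r\ \text{ for }y\in F\cap B,\qquad
\dist(y,F)\leq\eta r\ \text{ for }y\in\Pi\cap B.
\]

\begin{theorem}[{[DS, Theorem I.2.18]; see also [HLMN, Section 2]}]\label{baup}
Let $\Sigma\subset\R^{d+1}$ be Ahlfors regular, and let $\chi_\eta(x,r)$ equal $0$ if $\Sigma$ is $\eta$-flat in $B(x,r)$ and $1$ otherwise. Suppose that for every $\eta>0$
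\begin{equation}\label{carlset}
\int_0^R\!\!\int_{\Sigma\cap B(z,R)}\chi_\eta(x,r)\,d\HH^d(x)\frac{dr}{r}\leq C_\eta R^d
\qquad(z\in\Sigma,\ 0<R<\diam\Sigma).
\end{equation}
Then $\Sigma$ is uniformly rectifiable.
\end{theorem}

This purely geometric criterion is also the last step of [NToV], so the original proof already depends on it.

Several ideas below come from earlier work. Condition $({\rm P}_\ve)$, the idea of enlarging $\pO$ inside corkscrew balls, and the splitting in Section 2 are from [Ga2]. Section 4 simplifies the test function argument of [GMT] and [Ga2], and the disjoint sets in Lemma~\ref{poles} are modeled on their treatment of low density cubes. The use of a square function of the Green function to find half spaces is due to Lewis and Vogel [LV] and to Hofmann, Le, Martell and Nystr\"om [HLMN]. For Ahlfors regular boundaries, [AGMT] and [CHM] combine that method with a corona decomposition and so avoid Riesz transforms. These are the arguments closest to our Section 6; see also [BHHW] for the heat equation. Azzam [Az] relates corona decompositions for harmonic measure to flatness for lower $d$-content regular boundaries, a class which excludes sets of dimension less than $d$. Compactness arguments for nearly affine Green functions appear in [DM], and the absorption step in Section 6 is of the familiar John--Nirenberg type. Our contribution is to replace the corona decomposition by a single potential, and to separate the construction of $\tO$ from harmonic measure.

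Section 2 proves Part A of Theorem~\ref{main}. Section 3 contains three lemmas from potential theory. The logic of the whole is
\[
\tO\text{ exists}\ \overset{\S2}{\Longrightarrow}\ \text{(a) and (b)},\qquad
\text{(a) or (b)}\ \overset{\S4}{\Longrightarrow}\ ({\rm P}_\ve)\ \overset{\S\S5\text{--}8}{\Longrightarrow}\ \tO\text{ exists}.
\]

The constants $c$ and $C$ may change from line to line. They depend only on $d$ and the constants in the hypotheses in force, unless a subscript shows a further dependence. Numbered constants stay fixed. A ball $B$ has radius $r_B$, and $aB$ is the concentric ball of radius $ar_B$.

\section{Proof of Theorem 1.1 Part A}

We use only that $\pO$ lies in a uniformly rectifiable set $\Sigma$. Put $\rho=\dist(\cdot,\Sigma)\leq\delta$ and $Z=\{y\in\Omega:\rho(y)\leq\delta(y)/2\}$. For $y\in Z$, Ahlfors regularity gives $\HH^d(\Sigma\cap B(y,\frac34\delta(y)))\geq c\,\delta(y)^d$. Also $\delta(y)\sim\delta(z)$ when $|y-z|<\frac34\delta(y)$. Hence by Fubini's theorem, for $x\in\pO$ and $r>0$,
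\begin{equation}\label{Z}
\int_{Z\cap B(x,r)}\frac{dy}{\delta(y)}
\leq C\int_{\Sigma\cap B(x,2r)}\int_{\{|y-z|<\frac34\delta(y)\}}\frac{dy}{\delta(y)^{d+1}}\,d\HH^d(z)\leq Cr^d.
\end{equation}

Let $u$ be harmonic on $\Omega$ with $|u|\leq1$, so that $|\nabla u|\leq C/\delta$. Extended by zero, $u$ is harmonic on $\R^{d+1}\setminus\Sigma$.

Suppose $d\geq2$. On $\Omega$ we have $|\nabla u|^2\delta\leq2|\nabla u|^2\rho+C\chi_Z/\delta$, so (a) follows from Theorem~\ref{hmm} and \eqref{Z}. For (b), let $h$ be the approximant of $u$ on $\R^{d+1}\setminus\Sigma$ given by Theorem~\ref{hmm}. The function $\varphi=\min(1,(4\rho/\delta-1)^+)$ vanishes near $\Sigma\cap\Omega$, equals $1$ on $\Omega\setminus Z$, and satisfies $|\nabla\varphi|\leq C\chi_Z/\delta$. Thus $g=u+\varphi(h-u)$ lies in $W^{1,1}_{\rm loc}(\Omega)$ and satisfies \eqref{app1}. Since $|\nabla g|\leq|\nabla h|+C\chi_Z/\delta$, it also satisfies \eqref{app2}.

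The case $d=1$ follows by adding a variable. After adjoining a line through a point of $\Sigma$ if necessary, we may assume $\Sigma$ is unbounded. Then $\Sigma\times\R$ is uniformly rectifiable in $\R^3$, so (a) and (b) hold for $\Omega\times\R$. Applied to $(y,t)\mapsto u(y)$, this gives (a) for $\Omega$ and an $\ve/2$-approximant $g(y,t)$. Replace $g$ at each point $Y$ by its mean over $B(Y,\delta(Y)/2)$. This preserves \eqref{app1} by the mean value property, preserves \eqref{app2} up to a constant, and makes $|\nabla g|\leq C_\ve/\delta$. The averages $T^{-1}\int_0^Tg(y,t)\,dt$ satisfy \eqref{app2} on $\Omega$ for $r\leq T$, uniformly in $T$. Along some sequence $T\to\infty$ they converge locally uniformly to a locally Lipschitz function, which satisfies \eqref{app1} and \eqref{app2}. \qed

\section{Three Lemmas}

From now on $\Omega$ is a domain satisfying \eqref{cork} and \eqref{cdc}. Then every boundary point is regular, so the Green function $G(p,\cdot)$, extended by zero outside $\Omega$, is continuous away from $p$. We regard $\omega_p$ as a measure on $\R^{d+1}$, and recall that
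\begin{equation}\label{riesz}
\int\phi\,d\omega_p-\phi(p)=\int G(p,y)\Delta\phi(y)\,dy\qquad(\phi\in C_c^\infty(\R^{d+1})).
\end{equation}

The first lemma is the classical boundary H\"older estimate under \eqref{cdc}. It is the iterated form of [An, Lemma 3]; see also [HKM, Chapter 6].

\begin{lemma}\label{holder}
There are $C_1\geq1$ and $\gamma>0$, depending only on $d$ and $\beta$, with the following property. Let $x\in\pO$ and $0<r\leq D$. If $v$ is subharmonic on $\Omega\cap B(x,r)$, $0\leq v\leq1$, and $v$ tends to $0$ at each point of $\pO\cap B(x,r)$, then $v(y)\leq C_1(|y-x|/r)^\gamma$. In particular
\begin{equation}\label{bourgain}
\omega_y(B(x,r))\geq1-C_1(|y-x|/r)^\gamma\qquad(y\in\Omega).
\end{equation}
\end{lemma}

Fix $M>2$ with $C_1(2/M)^\gamma\leq1/2$ and put $r_0=D/(10M)$. If $\pO$ is unbounded then $r_0=\infty$, and all restrictions involving $r_0$ are void. The second lemma is also standard, but we include a proof that covers the plane.

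\begin{lemma}\label{green}
Let $x\in\pO$, $0<r\leq10r_0$ and $p\in\Omega$. Then
\begin{align}
G(p,y)&\leq Cr^{1-d}\,\omega_p(B(x,Mr))&&\text{if }y\in B(x,r),\ |p-y|\geq r/10,\label{upper}\\
\omega_p(B(x,r))&\leq Cr^{-2}\int_{B(x,2r)}G(p,y)\,dy&&\text{if }p\notin B(x,2r).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{lower}, apply \eqref{riesz} to a bump function. For \eqref{upper} we may assume $y\in\Omega$. Let $m$ be the supremum of $G(\cdot,y)$ on $S=\Omega\cap\partial B(y,r/10)\subset B(x,2r)$. The function $G(\cdot,y)$ is bounded near $\infty$, and tends to $0$ there if $d\geq2$. So the maximum principle applies to it on $\Omega\setminus B(y,r/10)$, and shows that it is at most $m$ there.

Let $G^*$ be the Green function of $B^*=B(x,Mr)$. Then $v=(G(\cdot,y)-G^*(\cdot,y))^+$ is subharmonic on $\Omega\cap B^*$, vanishes on $\pO$, and is at most $m$. By Lemma~\ref{holder}, $v\leq m/2$ on $S$. Hence $m\leq2\sup_SG^*(\cdot,y)\leq Cr^{1-d}$. By \eqref{bourgain}, $\omega_q(B^*)\geq1/2$ for $q\in S$, and the maximum principle gives $G(p,y)\leq2m\,\omega_p(B^*)$.
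\end{proof}

\begin{lemma}\label{osc}
There is $\tau=\tau(d,\beta)\in(0,1)$ such that for each $p\in\Omega$ with $\delta(p)\leq r_0$ there are a ball $F$ and a point $q$ with
\[
|q-p|=(1-\tau)\delta(p)\quad\text{and}\quad\omega_q(F)-\omega_p(F)\geq1/2.
\]
\end{lemma}

\begin{proof}
Let $r=\delta(p)=|p-\xi|$ with $\xi\in\pO$, and let $F=B(\xi,\theta r)$ with $\theta<1/4$. By \eqref{upper}, $G(p,\cdot)\leq Cr^{1-d}$ on $B(\xi,r/2)$. By Lemma~\ref{holder}, $G(p,\cdot)\leq C\theta^\gamma r^{1-d}$ on $2F$. So \eqref{lower} gives $\omega_p(F)\leq C\theta^{d-1+\gamma}$, and we fix $\theta$ to make this at most $1/4$. Take $q$ on the segment $[p,\xi]$ with $|q-\xi|=\tau r$. For $\tau$ small, \eqref{bourgain} gives $\omega_q(F)\geq3/4$.
\end{proof}

\section{Proof of Theorem 1.2 Part A}

Let $p_j$ and $E_j$ be as in $({\rm P}_\ve)$. Put $r_j=\delta(p_j)<R$ and $B_j=B(p_j,(1-\tau/2)r_j)\subset B(x,2R)$. By Harnack's inequality there is $\ve_0(d,\beta)$ such that for $\ve<\ve_0$
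\begin{equation}\label{seven}
1-\omega_y(E_j)\leq1/8\qquad(y\in B_j).
\end{equation}
Because the $E_j$ are disjoint, \eqref{seven} forces the $B_j$ to be disjoint. If $r_j>r_0$ then $B_j\subset B(x,D+2r_j)\subset B(x,Cr_j)$, so each interval $[2^k,2^{k+1})$ contains at most $C$ such $r_j$. These terms contribute at most $CR^d$ to \eqref{pack}, and we discard them.

Let $F_j$ and $q_j$ be given by Lemma~\ref{osc} for $p_j$, and set
\[
u(y)=\omega_y\Bigl(\bigcup_j(E_j\cap F_j)\Bigr).
\]
The union agrees with $F_j$ inside $E_j$. So $|u(y)-\omega_y(F_j)|\leq1/8$ on $B_j$ by \eqref{seven}, and $u(q_j)-u(p_j)\geq1/4$. Suppose $g\in W^{1,1}_{\rm loc}(\Omega)$ and $|u-g|\leq1/16$. By the mean value property, the means of $g$ over the two balls $B(q_j,\tau r_j/2)$ and $B(p_j,\tau r_j/2)$ differ by at least $1/8$. Both balls lie in $B_j$, so Poincar\'e's inequality gives
\begin{equation}\label{poinc}
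\int_{B_j}|\nabla g|\,dy\geq c\,r_j^d.
\end{equation}
If (b) holds, take $g$ to be a $\frac1{16}$-approximant of $u$ and sum \eqref{poinc} to get \eqref{pack}. If (a) holds, take $g=u$. Since $\delta\geq\tau r_j/2$ on $B_j$, \eqref{poinc} and the Cauchy--Schwarz inequality give $\int_{B_j}|\nabla u|^2\delta\,dy\geq c\,r_j^d$, and summing again gives \eqref{pack}. \qed

\section{A Greedy Choice of Poles}

In Sections 5--8 we assume $({\rm P}_\ve)$ for one fixed $\ve\in(0,1)$.

In place of cubes we use balls. Put $\lambda=\alpha/2$. For each $k\in\Z$ with $\lambda^k\leq r_0$ choose a maximal $\lambda^k/2$-separated subset of $\pO$, and take the balls of radius $\lambda^k$ centered at its points. Let $\BB$ be the family of all these balls. For each $k$ the balls $\frac12B$ cover $\pO$ and the balls $\frac14B$ are disjoint. For $B\in\BB$ use \eqref{cork} to choose $p_B$ with
\begin{equation}\label{pB}
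B(p_B,\alpha r_B/4)\subset\Omega\cap\tfrac14B.
\end{equation}

Fix $N\geq3$ with $C_1N^{-\gamma}\leq\ve/2$. There is $c_1\in(0,1)$ such that for all $x\in\pO$ and $0<s\leq2r_0$ some $B\in\BB$ satisfies
\begin{equation}\label{inside}
NB\subset B(x,s),\qquad r_B\geq\delta(p_B)\geq c_1s,\qquad\omega_{p_B}(NB)\geq1-\ve/2.
\end{equation}
Indeed, take $B$ with $x\in\frac12B$ and $\lambda s/(2N)<r_B\leq s/(2N)$, and use \eqref{bourgain}. Applying $({\rm P}_\ve)$ to such points $p_B$ and the sets $NB\cap\pO$, we see that pairwise disjoint balls $B(x_j,s_j)\subset B(x,R)$, with $x,x_j\in\pO$ and $s_j\leq2r_0$, always satisfy
\begin{equation}\label{disjoint}
\sum_js_j^d\leq CR^d.
\end{equation}

The next lemma is our substitute for the corona decomposition.

\begin{lemma}\label{poles}
Let $B_0=B(x_0,R)$ with $x_0\in\pO$, and let $0<t\leq R\leq2r_0$. There is a finite set $P\subset\Omega$ such that
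\begin{equation}\label{mass}
\sum_{p\in P}\delta(p)^d\leq C_2R^d
\end{equation}
and, for all $x\in\pO\cap2B_0$ and $t\leq s\leq R$,
\begin{equation}\label{dense}
\sum_{p\in P,\ \delta(p)\geq c_1s}\delta(p)^d\,\omega_p(B(x,s))\geq c\,s^d.
\end{equation}
The constants do not depend on $B_0$ or $t$.
\end{lemma}

\begin{proof}
The balls supplied by \eqref{inside} for these pairs $(x,s)$ lie in $3B_0$ and have radius at least $c_1t$, so they are finite in number. List them as $B_1,B_2,\dots$ so that $\delta(p_{B_j})$ is nonincreasing. Write $p_j=p_{B_j}$, $m_j=\delta(p_j)^d$ and $\Delta_j=NB_j\cap\pO$. Build a set $J$ of indices by going down the list and putting $j$ in $J$ exactly when
\begin{equation}\label{rule}
\sum_{i\in J,\ i<j}m_i\,\omega_{p_i}(\Delta_j)\leq\frac\ve4\,m_j.
\end{equation}
Let $P=\{p_j:j\in J\}$. For every $j$ we have $\sum_{i\in J,\,i\leq j}m_i\omega_{p_i}(\Delta_j)\geq\ve m_j/4$: if $j\notin J$ then \eqref{rule} fails, and if $j\in J$ the term $i=j$ suffices. With \eqref{inside} this proves \eqref{dense}.

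For $i\in J$ put $a_i=\sum_{j\in J,\,j>i}\omega_{p_i}(\Delta_j)$. Summing \eqref{rule} over $j\in J$ gives
\[
\sum_{i\in J}m_ia_i\leq\frac\ve4\sum_{j\in J}m_j.
\]
Hence $J'=\{i\in J:a_i\leq\ve/2\}$ carries at least half of the sum $\sum_Jm_j$. The sets
\[
E_i=\Delta_i\setminus\bigcup_{j\in J,\ j>i}\Delta_j\qquad(i\in J')
\]
are disjoint, and $\omega_{p_i}(E_i)\geq1-\ve/2-a_i\geq1-\ve$. So $({\rm P}_\ve)$ gives $\sum_{J'}m_i\leq CR^d$, and \eqref{mass} follows.
\end{proof}

\section{Flatness of \texorpdfstring{$\pO$}{the boundary}}

For $\FF\subset\BB$ put
\[
\|\FF\|=\sup_{x\in\pO,\ 0<R\leq2r_0}\ R^{-d}\sum_{B\in\FF,\ B\subset B(x,R)}r_B^d.
\]
Then for an arbitrary ball $B(y,R)\subset\R^{d+1}$,
\begin{equation}\label{anyball}
\sum_{B\in\FF,\ B\subset B(y,R)}r_B^d\leq C\|\FF\|R^d.
\end{equation}
For $R\leq r_0$ this follows by moving the center to $\pO$. For $R>r_0$ it follows because $\pO$ is covered by $C$ balls of radius $r_0$ centered on $\pO$.

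\begin{proposition}\label{flat}
For $\eta>0$ let $\NN_\eta$ be the family of balls $B\in\BB$ in which $\pO$ is not $\eta$-flat. Then $\|\NN_\eta\|\leq C_\eta$.
\end{proposition}

We first isolate the reason for flatness.

\begin{lemma}\label{compact}
Given $\Lambda\geq1$ and $\eta>0$, there is $L\geq10$ with the following property. Let $F\subset\R^{d+1}$ be closed, $x\in F$, $r>0$, $\rho=\dist(\cdot,F)$, and
\[
V=\{y\in B(x,Lr):\rho(y)>r/L\}.
\]
Suppose $w:\R^{d+1}\to[0,\infty]$ is harmonic on $V$ and
\begin{itemize}
\item[(i)] $w\leq\Lambda\rho$ on $V$;
\item[(ii)] for all $z\in F\cap B(x,2r)$ and $r/L\leq s\leq r$ there is $y\in B(z,2s)$ with $\rho(y)\geq s/\Lambda$ and $w(y)\geq s/\Lambda$;
\item[(iii)] $\int_Vw\,|\nabla^2w|^2\,dy\leq r^d/L$.
\end{itemize}
Then $F$ is $\eta$-flat in $B(x,r)$.
\end{lemma}

\begin{proof}
Replacing $w$ by $w(x+r\,\cdot)/r$, we may take $x=0$ and $r=1$. Suppose $F_k,\rho_k,w_k$ is a counterexample for $L=k$, for every $k\geq10$. Along a subsequence, $\rho_k$ converges locally uniformly to the distance function $\rho$ of a closed set $F\ni0$. By (i) we may also assume that $w_k$ converges, with all derivatives, locally uniformly off $F$ to a harmonic function $w$ with $0\leq w\leq\Lambda\rho$. Setting $w=0$ on $F$ makes $w$ continuous on $\R^{d+1}$.

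By (iii), $w$ agrees with an affine function $a$ on each component $O$ of $\{w>0\}$. Since $a>0$ on $O$ and $a=0$ on the nonempty set $\partial O$, the component $O$ is the half space $\{a>0\}$. There can be at most two disjoint half spaces, so $\Pi=\partial\{w>0\}$ is a union of at most two hyperplanes. By the minimum principle $w$ is not harmonic near any point of $\Pi$, so $\Pi\subset F$.

Conversely, (ii) passes to the limit because its points $y$ stay at distance $s/\Lambda$ from $F_k$. Thus each $z\in F\cap B(0,2)$ lies in the closure of $\{w>0\}$, and hence in $\Pi$. It follows that $\rho=\dist(\cdot,\Pi)$ on $B(0,1)$. As $\rho_k\to\rho$ uniformly there, $F_k$ is $\eta$-flat in $B(0,1)$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
Let $\NN\subset\NN_\eta$ be finite, so that $\|\NN\|<\infty$. Let $B_0=B(x_0,R)$, with $x_0\in\pO$ and $R\leq2r_0$, contain a ball of $\NN$. It is enough to prove
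\begin{equation}\label{absorb}
\sum_{B\in\NN,\ B\subset B_0}r_B^d\leq\bigl(\tfrac12\|\NN\|+C_\eta\bigr)R^d,
\end{equation}
since then $\|\NN\|\leq2C_\eta$ for every such $\NN$.

Let $\Lambda$ be large, let $L=L(\Lambda,\eta)$ be given by Lemma~\ref{compact}, and put
\[
\kappa=\frac{c_1}{3L},\qquad t=\kappa\min_{B\in\NN}r_B.
\]
The size required of $\Lambda$ will be determined by the constants in \eqref{linear} and \eqref{nondeg}, which do not depend on $\Lambda$, $L$ or $t$. Take $P$ from Lemma~\ref{poles} and define
\[
W=\sum_{p\in P}\delta(p)^d\,G(p,\cdot),\qquad\sigma=\sum_{p\in P}\delta(p)^d\,\omega_p.
\]

\medskip
\noindent{\bf Step 1: the exceptional balls.}
Put $A=2\cdot10^dC_2$. Call $B(x,s)$ \emph{heavy} if $x\in\pO$, $s\geq t$ and $\sigma(B(x,s))>As^d$. The total mass of $\sigma$ is at most $C_2R^d$. By Vitali's lemma there are therefore finitely many disjoint heavy balls, with $5$-fold dilates $H_i$, such that every heavy ball lies in some $H_i$, and
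\begin{equation}\label{half}
\sum_i(2r_{H_i})^d\leq10^dC_2R^d/A=R^d/2.
\end{equation}
Let $\EE$ be the finite family consisting of
\begin{itemize}
\item the balls $H_i$,
\item the balls $B(p,\delta(p)/2)$ for $p\in P$,
\item the balls $B(z,2t)$, for $z$ in a maximal $t$-separated subset of $\pO\cap3B_0$.
\end{itemize}
By \eqref{half}, \eqref{mass} and \eqref{disjoint}, $\sum_{H\in\EE}r_H^d\leq CR^d$. So the open set
\[
U=2B_0\setminus\bigcup_{H\in\EE}\overline H,
\]
whose boundary lies in finitely many spheres, has $\HH^d(\partial U)\leq CR^d$.

\medskip
\noindent{\bf Step 2: the divergence theorem.}
Let $y\in\overline U$ and $s=\delta(y)=|y-\xi|$, with $\xi\in\pO$. Then $s\leq2R$, and $y$ lies in no ball of $\EE$. The three kinds of balls show, in reverse order, that $s\geq t$, that $|y-p|\geq s/3$ for all $p\in P$, and that $B(\xi,2Ms)$ is not heavy. Thus $W$ is harmonic on $B(y,s/9)$, and \eqref{upper} for the ball $B(\xi,2s)$ gives
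\begin{equation}\label{linear}
W\leq Cs^{1-d}\sigma(B(\xi,2Ms))\leq C\delta(y)\qquad\text{on }B(y,s/9).
\end{equation}
Consequently $|\nabla W(y)|\leq C$ and $|\nabla^2W(y)|\leq C/s$. The vector field
\[
X=W\,\nabla|\nabla W|^2-|\nabla W|^2\,\nabla W
\]
is therefore smooth near $\overline U$ and bounded by $C$ on $\overline U$. Its divergence is $2W|\nabla^2W|^2$, so
\begin{equation}\label{square}
\int_UW\,|\nabla^2W|^2\,dy\leq C\HH^d(\partial U)\leq CR^d.
\end{equation}

\medskip
\noindent{\bf Step 3: counting.}
We sort the balls $B\in\NN$ with $B\subset B_0$ into three cases.

\smallskip
\noindent{\bf Case I:} $B\subset2H_i$ for some $i$. By \eqref{half}, these balls contribute at most $\frac12\|\NN\|R^d$ to \eqref{absorb}.

\smallskip
\noindent{\bf Case II:} $LB$ meets some $H\in\EE\cup\{B_0\}$ with $\kappa r_B\leq r_H\leq r_B/\kappa$. Each $H$ accounts for at most $C_\eta$ balls of $\BB$, so these contribute at most $C_\eta\sum_Hr_H^d\leq C_\eta R^d$.

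\smallskip
\noindent{\bf Case III:} all other $B$. Write $r=r_B$. Since Case II fails for $H=B_0$, we have $r<\kappa R$, and so $LB\subset2B_0$. We claim that
\begin{equation}\label{tiny}
r_H<\kappa r\quad\text{for every $H\in\EE$ that meets $LB$.}
\end{equation}
Otherwise $r_H>r/\kappa\geq3Lr$, and so $B\subset2H$. For $H=H_i$ that is Case I. For $H=B(p,\delta(p)/2)$ it is impossible because $2H$ misses $\pO$. The remaining balls have $r_H=2t\leq r$. This proves \eqref{tiny}.

For each $H\in\EE$ we have $\delta\leq3r_H$ on $\overline H$. Since $3\kappa\leq1/L$, \eqref{tiny} gives
\[
V_B=\{y\in LB:\delta(y)>r/L\}\subset U.
\]
By Step 2, $W$ is harmonic on $V_B$ and satisfies (i) of Lemma~\ref{compact} with $F=\pO$.

To check (ii), let $z\in\pO\cap2B$ and $r/L\leq s\leq r$. Then $z\in2B_0$ and $t\leq s\leq R$. Let $W_s\leq W$ be the part of $W$ coming from the poles with $\delta(p)\geq c_1s$. Since $c_1s>2\kappa r$, \eqref{tiny} shows that none of these poles lies in $LB\supset B(z,7s)$. It also shows that $B(z,6Ms)$ is not heavy. Hence \eqref{upper} gives
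\[
W_s\leq Cs\qquad\text{on }B(z,6s).
\]
On the other hand, \eqref{lower} and \eqref{dense} give $y\in B(z,2s)$ with $W_s(y)\geq cs$. Let $\xi\in\pO$ be nearest to $y$. Lemma~\ref{holder} in $B(\xi,2s)\subset B(z,6s)$ yields
\begin{equation}\label{nondeg}
cs\leq W_s(y)\leq Cs\,(\delta(y)/s)^\gamma.
\end{equation}
So $W(y)\geq s/\Lambda$ and $\delta(y)\geq s/\Lambda$ if $\Lambda$ is large enough, which is (ii).

But $\pO$ is not $\eta$-flat in $B$, so (iii) must fail:
\[
r_B^d\leq L\int_{V_B}W\,|\nabla^2W|^2\,dy.
\]
If $y\in V_B$ then $y\in LB$ and $\delta(y)/L<r_B<L\delta(y)$, so no point lies in more than $C_\eta$ of the sets $V_B$. By \eqref{square}, Case III contributes at most $C_\eta R^d$. This proves \eqref{absorb}.
\end{proof}

\section{A domain \texorpdfstring{$\tO$}{}}

For $B\in\BB$ let $K_B$ be the closed ball with center $p_B$ and radius $\alpha r_B/16$, and let $\Gamma_B=\partial K_B$. By \eqref{pB},
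\[
2K_B\subset\Omega\cap\tfrac14B\qquad\text{and}\qquad\lambda r_B/4\leq\delta<r_B/4\ \text{ on }2K_B.
\]
So the balls $2K_B$ are pairwise disjoint, and a compact subset of $\Omega$ meets only finitely many of them. For $\FF\subset\BB$ put
\begin{equation}\label{tilde}
\tO=\Omega\setminus\bigcup_{B\in\FF}K_B,\qquad\Sigma=\pO\cup\bigcup_{B\in\FF}\Gamma_B.
\end{equation}
Then $\tO$ is open and contains every shell $2K_B\setminus K_B$, $B\in\BB$. It is connected, because a path in $\Omega$ meets finitely many $K_B$ and can be rerouted through their shells. The shells accumulate at each point of $\pO$, so $\partial\tO=\Sigma$. Thus $\tO$ is a domain satisfying \eqref{sub}.

We choose $\FF$ by a second greedy rule, this time working from small balls to large ones.

\begin{lemma}\label{fill}
There is $\FF\subset\BB$ such that $\|\FF\|\leq C$ and $\Sigma$ is Ahlfors regular.
\end{lemma}

\begin{proof}
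Let $\BB_n$ be finite families increasing to $\BB$. Go through $\BB_n$ in order of nondecreasing radius, and keep $B$ exactly when the balls $B'\subset3B$ already kept satisfy $\sum r_{B'}^d\leq r_B^d$. Let $\FF_n$ be the family of balls kept, and let $\nu_n$ be $\HH^d$ restricted to $\bigcup_{B\in\FF_n}\Gamma_B$. Whether or not $B$ is kept,
\begin{equation}\label{nulow}
\nu_n(3B)\geq c\,r_B^d\qquad(B\in\BB_n).
\end{equation}

Now go in reverse order through the balls of $\FF_n$ that lie in a given $B(x,R)$, $x\in\pO$, and mark each one that is disjoint from those already marked. An unmarked ball lies in $3B$ for some marked $B$ that was kept after it. So the rule and \eqref{disjoint} give
\[
\sum_{B\in\FF_n,\ B\subset B(x,R)}r_B^d\leq2\sum_{B\text{ marked}}r_B^d\leq CR^d,
\]
that is, $\|\FF_n\|\leq C$. It follows that
\begin{equation}\label{nuup}
\nu_n(B(y,r))\leq Cr^d\qquad(y\in\R^{d+1},\ r>0).
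\end{equation}
Indeed, if $B(y,r)$ meets a sphere $\Gamma_B$ with $r_B\geq32r/\alpha$, then it lies in $2K_B$ and meets no other sphere. Otherwise $B\subset B(y,Cr)$ for every $\Gamma_B$ that it meets, and \eqref{anyball} applies.

Pass to a subsequence along which the indicator functions of $\FF_n$ converge pointwise on $\BB$ to that of a family $\FF$, and $\nu_n$ converges weakly to a measure $\nu$. Then $\|\FF\|\leq C$. The measure $\nu$ satisfies \eqref{nuup}, is supported on $\Sigma$, and equals $\HH^d$ on each $\Gamma_B$, $B\in\FF$.

We claim that $\nu(B(x,r))\geq cr^d$ for $x\in\Sigma$ and $r\leq r_0$. For $x\in\pO$ this follows from \eqref{nulow} and \eqref{inside} with $s=r/2$. For $x\in\Gamma_B$ and $r\leq2r_B$, the sphere $\Gamma_B$ supplies the mass. For $x\in\Gamma_B$ and $r>2r_B$, the ball $B(x,r)$ contains a ball of radius $r/2$ centered on $\pO$. This proves the claim, and since $\diam\Sigma\leq Cr_0$ it extends to all $r<\diam\Sigma$. A measure with these upper and lower bounds is comparable to $\HH^d$ on its support [Ma, Theorem 6.9]. So $\Sigma$ is Ahlfors regular.
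\end{proof}

\section{Proof of Theorem 1.1 Part B and Theorem 1.2 Part B}

Take $\FF$ from Lemma~\ref{fill} and define $\tO$ and $\Sigma=\partial\tO$ by \eqref{tilde}. We verify \eqref{carlset}. Fix $\eta>0$, and let $\theta\in(0,\alpha/32)$ be small in terms of $\eta$ and $\alpha$. Say that a pair $(x,r)$, $x\in\Sigma$, is \emph{attached} to $B\in\BB$ if $B(x,r)$ meets $B$ and $\theta r\leq r_B\leq r/\theta$. We claim that if $r\leq\lambda r_0/4$ and $(x,r)$ is attached to no ball of $\FF\cup\NN_\theta$, then $\Sigma$ is $\eta$-flat in $B(x,r)$. There are two cases.

\smallskip
\noindent{\bf Case I:} $B(x,r)$ meets some $\Gamma_B$, $B\in\FF$, with $r_B>r/\theta$. Then $B(x,r)\subset2K_B$, so $\Sigma\cap B(x,r)=\Gamma_B\cap B(x,r)$. The tangent plane at $x$ shows that $\Sigma$ is $C\theta$-flat in $B(x,r)$.

\smallskip
\noindent{\bf Case II:} every $\Gamma_B$, $B\in\FF$, that meets $B(x,r)$ has $r_B<\theta r$. Then $\delta<\theta r$ on $\Sigma\cap B(x,r)$. Choose $B'\in\BB$ with $4r\leq r_{B'}<4r/\lambda$ such that $\frac12B'$ contains a point of $\pO$ nearest to $x$. Then $B'\supset B(x,(1+\theta)r)$ and $(x,r)$ is attached to $B'$. So $B'\notin\NN_\theta$, that is, $\pO$ is $\theta$-flat in $B'$. Since $\pO\subset\Sigma$, the same hyperplanes show that $\Sigma$ is $(\theta+4\theta/\lambda)$-flat in $B(x,r)$.

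\smallskip
For small $\theta$ the claim follows. The pairs attached to a given $B$ have $d\HH^d\,dr/r$ measure at most $C_\eta r_B^d$. If one of them has $x\in B(z,R)$ and $r<R$, then $B\subset B(z,C_\eta R)$. By \eqref{anyball}, Lemma~\ref{fill} and Proposition~\ref{flat}, the pairs with $r\leq\lambda r_0/4$ therefore contribute at most
\[
C_\eta\bigl(\|\FF\|+\|\NN_\theta\|\bigr)R^d\leq C_\eta R^d
\]
to the integral in \eqref{carlset}. The pairs with $r>\lambda r_0/4$ contribute at most $CR^d$, because $\diam\Sigma\leq Cr_0$. By Theorem~\ref{baup}, $\partial\tO$ is uniformly rectifiable.

We have shown that \eqref{cork}, \eqref{cdc} and $({\rm P}_\ve)$, for a single $\ve\in(0,1)$, imply the existence of $\tO$. Together with Part A of Theorem~\ref{second} this proves Part B of Theorem~\ref{main}. Together with Part A of Theorem~\ref{main} it proves Part B of Theorem~\ref{second}. \qed

\end{document}
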